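\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\L{{\mathcal L}}
\def\N{{\mathcal N}}
\def\Ex{{\mathbb E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Coherent errors and thresholds of quantum codes]{Coherent errors, the degeneracy condition, and thresholds of quantum codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quantum codes subjected to independent noise that need not be stochastic. We bound the diamond distance from the logical channel to the identity in terms of the length of a chain of functions on the Pauli group, and use this bound to compare arbitrary noise with its Pauli twirl. The comparison loses a factor that measures degeneracy, and the dependence on this factor is best possible. In particular, a decoder that identifies Pauli errors exactly corrects coherent errors up to the same threshold, with no squaring. For ideal error correction, this answers a question of Huang, Doherty and Flammia.
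\end{abstract}

\maketitle

\section{Introduction}

Quantum error-correcting codes have traditionally been designed and tested against random Pauli errors. Physical noise is seldom of that kind. A miscalibrated pulse, for instance, rotates each qubit through a small angle $\theta$, and the amplitudes of the resulting errors can add coherently. It is customary to replace such noise by its Pauli twirl, which flips each qubit with probability $\sin^2\theta$. The general theory does not justify this replacement. It adds amplitudes in absolute value \cite{AGP}, and so turns a threshold $p$ for random errors into a threshold of order $p^2$ for $\sin^2\theta$. Huang, Doherty and Flammia \cite{HDF} raised the question of whether this squaring is necessary. They bounded the logical error of every stabilizer code under unitary noise, but with a constant that is exponential in the length. Exact formulas are known for repetition codes \cite{GD}, \cite{HDF}, and there are asymptotic results for angles that are small in terms of the size of the code \cite{BWGBL}, \cite{IP}. Simulations of surface codes find a threshold near the twirled one when recovery is ideal \cite{BEKP}, and a lower one in some circuit models \cite{HOR}. Very recently, the existence of a positive threshold was proved for low-density parity-check codes \cite{HZXWL}, \cite{TK}. The twirled value itself can be reached by conjugating the code with a random Pauli operator, as in \cite{Ha} and \cite{WE}, but that device says nothing about a given code.

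Here we treat a given code, with a given recovery and no randomization. Our basic estimate (Theorem \ref{chain} in Section \ref{sec-chains}) reduces the problem to one about functions on a finite probability space, and we apply it in two ways. The first application (Theorem \ref{slack}) bounds the logical error for arbitrary independent noise by the failure probability for a slightly stronger Pauli noise, times the degeneracy and a constant that does not depend on the length. For nondegenerate decoding there is therefore no loss in the threshold. The second (Theorem \ref{log}) makes the comparison with the twirl itself, at the price of a factor logarithmic in the length. Examples show that degenerate codes can lose their threshold entirely. Throughout, encoding and recovery are ideal, as they are in the analysis of \cite{HDF}.

We work in the following setting. Write $P=\{I,X,Y,Z\}$ for the Pauli matrices, regarded as a group of order four by ignoring phases. An element $e$ of $P^n$ is called an error, and $E_e=e_1\otimes\cdots\otimes e_n$ is the corresponding unitary operator on $\H=(\mathbb C^2)^{\otimes n}$. Thus $E_sE_e$ is a unimodular multiple of $E_{se}$. A code is an isometry $J$ of a Hilbert space $\C$ into $\H$. A recovery is any quantum channel from $\H$ to $\C$, and we write it as $\sigma\mapsto\Tr_{\F}R\sigma R^*$ for an isometry $R:\H\to\C\otimes\F$.

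The $i$th qubit is subjected to an arbitrary channel $\N_i(\sigma)=\Tr_{\K_i}V_i\sigma V_i^*$, where $V_i:\mathbb C^2\to\mathbb C^2\otimes\K_i$ is an isometry. These channels may differ from qubit to qubit. We can expand
\[
V_i=\sum_{a\in P}a\otimes v_{i,a},\qquad v_{i,a}\in\K_i,
\]
and taking the trace of $V_i^*V_i=I$ shows that $p_i(a)=\|v_{i,a}\|^2$ defines a probability distribution on $P$. The Pauli twirl of $\N_i$ is the channel that applies $a$ with probability $p_i(a)$. Write $p$ for the product of the $p_i$. The logical channel $\L$ is the composition of the encoding, the noise $\N_1\otimes\cdots\otimes\N_n$, and the recovery. We measure its distance from the identity in the diamond norm, that is, the norm on the trace class after tensoring with the identity map of an arbitrary auxiliary system.

\begin{definition}\label{degeneracy}
An error $e$ is {\bf corrected} if there is a unit vector $r_e\in\F$ such that
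\[
RE_eJ\psi=\psi\otimes r_e\qquad\text{for all }\psi\in\C.
\]
The {\bf degeneracy} $K$ of a nonempty set $\E$ of corrected errors is the operator norm of the Gram matrix $[\langle r_e\mid r_{e'}\rangle]_{e,e'\in\E}$. We call $\E$ {\bf nondegenerate} if $K=1$. For a probability distribution $q$ on $P^n$, the {\bf failure probability} is $\eps(q)=q(P^n\setminus\E)$.
\end{definition}

The set $\E$ need not contain every corrected error, and is ours to choose. We always have $K\geq1$. The definition gives the Knill--Laflamme relations \cite{KL}
\begin{equation}\label{KLrel}
J^*E_e^*E_{e'}J=\langle r_e\mid r_{e'}\rangle I\qquad(e,e'\in\E),
\end{equation}
and, for any vectors $y_e$ in a Hilbert space,
\begin{equation}\label{bessel}
\Big\|\sum_{e\in\E}r_e\otimes y_e\Big\|^2\leq K\sum_{e\in\E}\|y_e\|^2.
\end{equation}

In the most familiar case the code is a stabilizer code, and the recovery measures the syndrome and applies a Pauli correction. The Gram matrix then has one block of rank one for each syndrome, so $K$ is the largest number of elements of $\E$ that share a syndrome. The errors that the decoder identifies exactly form a nondegenerate set. The most familiar coherent noise is $V_i=e^{-i\theta Z}$, for which $p_i(Z)=\sin^2\theta$ and $p_i(I)=\cos^2\theta$. For the twirled noise it is immediate that $\|\L-\id\|_\diamond\leq2\eps(p)$. For the rotation itself, exponentially many errors outside $\E$ interfere in each syndrome, and the sum of the absolute values of their amplitudes may be enormous even when $\eps(p)$ is tiny.

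The next section shows how to control this interference. Section \ref{sec-threshold} deals with thresholds, and Section \ref{sec-coherence} contains the comparison with the twirl itself and the examples of sharpness.

\section{Corrected errors and chains}\label{sec-chains}

Fix a set $\E$ of corrected errors, of degeneracy $K$. For each $i$, fix a subgroup $G_i$ of $P$ that carries $p_i$, and let $u_i$ be the uniform distribution on $G_i$. One may always take $G_i=P$; for rotations about the $Z$ axis one may take $G_i=\{I,Z\}$. Put $G=\prod_iG_i$, and write $\|\cdot\|_2$ for the norm of $L^2(G,p)$. For $A\subseteq\{1,\dots,n\}$, let $G_A$ be the subgroup of errors in $G$ that are trivial outside $A$, and let $e_A$ be the element of $G_A$ that agrees with $e$ on $A$. Set $v_e^A=\bigotimes_{i\in A}v_{i,e_i}$, omitting the superscript when $A$ contains every qubit.

To a real function $h$ on $G$ we associate the operator
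\[
V[h]=\sum_{e\in G}h(e)\,E_eJ\otimes v_e
\]
from $\C$ to $\H\otimes\K$, where $\K=\bigotimes_i\K_i$. Then $V[1]$ is the isometry that describes the encoding followed by the noise. If $h(e)$ depends only on $e_A$, the sum over the remaining coordinates can be carried out, and $V[h]$ is equal to
\[
V_A[h]=\sum_{x\in G_A}h(x)\,E_xJ\otimes v_x^A
\]
followed by the isometry $\bigotimes_{i\notin A}V_i$. Hence
\begin{equation}\label{localize}
V[h]^*V[g]=V_A[h]^*V_A[g]
\end{equation}
whenever both $h$ and $g$ depend only on $e_A$.

For a probability measure $\nu$ on $G$, define
\[
M_\nu(x)=\nu\{s\in G: xs\in\E\}.
\]
Our first result says that errors which have a good chance of being completed to an element of $\E$ behave almost as well as the elements of $\E$ themselves.

\begin{prop}\label{completion}
Let $h$ and $g$ be real functions on $G$ that depend only on $e_A$, and let $\nu$ be a probability measure on $G$.
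\begin{enumerate}
\item If $M_\nu(x)\geq c>0$ for every $x\in G_A$ with $h(x)\neq0$, then
\[
\|V[h]\|^2\leq\frac Kc\,\|h\|_2^2.
\]
\item If $M_\nu(x)>\frac12$ for every $x\in G_A$ with $h(x)\neq0$ or $g(x)\neq0$, then $V[h]^*V[g]$ is a scalar operator.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi$ be a unit vector in $\C$. For $s\in G$, put
\[
\phi_s=\sum_x\frac{h(x)}{M_\nu(x)}\,E_xJ\psi\otimes v_x^A,
\]
where the sum is over those $x\in G_A$ for which $h(x)\neq0$ and $xs\in\E$. By the definition of $M_\nu$, we have $\int\phi_s\,d\nu(s)=V_A[h]\psi$. Applying the isometry $RE_s$ to the first factor of $\phi_s$ gives
\[
\psi\otimes\sum_xc_{s,x}\frac{h(x)}{M_\nu(x)}\,r_{xs}\otimes v_x^A,\qquad|c_{s,x}|=1.
\]
The errors $xs$ are distinct elements of $\E$, so (\ref{bessel}) yields
\[
\|\phi_s\|^2\leq K\sum_x\frac{h(x)^2}{M_\nu(x)^2}\,\|v_x^A\|^2.
\]
We integrate in $s$ and use (\ref{localize}) and the convexity of the squared norm:
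\[
\|V[h]\psi\|^2\leq\int\|\phi_s\|^2\,d\nu(s)\leq K\sum_{x\in G_A,\ h(x)\neq0}\frac{h(x)^2}{M_\nu(x)}\,\|v_x^A\|^2\leq\frac Kc\,\|h\|_2^2.
\]
This proves (1).

For (2), suppose that $x,x'\in G_A$ satisfy $h(x)g(x')\neq0$. Since $M_\nu(x)+M_\nu(x')>1$, there is an $s$ for which both $xs$ and $x's$ lie in $\E$. The operator $E_x^*E_{x'}=(E_sE_x)^*(E_sE_{x'})$ is a multiple of $E_{xs}^*E_{x's}$, so $J^*E_x^*E_{x'}J$ is scalar by (\ref{KLrel}). By (\ref{localize}), $V[h]^*V[g]$ is a linear combination of such operators.
\end{proof}

We would like to estimate $V[1-1_\E]$, but the proposition does not apply to $1-1_\E$. Instead we pass from $1$ to $1_\E$ in steps, revealing the error on a few more qubits each time. The proposition will apply to each step, provided that we pretend beforehand that those qubits have been completely randomized. The telescoping is a hybrid argument in the sense of \cite{BBBV}.

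\begin{definition}\label{chaindef}
A {\bf chain} consists of sets
\[
\emptyset=A_0\subseteq A_1\subseteq\cdots\subseteq A_L=\{1,\dots,n\}
\]
and probability measures $\nu_0,\dots,\nu_L$ on $G$, such that $\nu_L$ is the point mass at the identity and, for $l<L$, the measure $\nu_l$ is invariant under translation by $G_{A_{l+1}\setminus A_l}$. Writing $M_l(e)=M_{\nu_l}(e_{A_l})$, we define the {\bf length} of the chain to be
\[
\delta=\|1-M_0\|_2+\sum_{l=1}^L\|M_l-M_{l-1}\|_2.
\]
\end{definition}

Note that $M_0$ is constant and that $M_L=1_\E$ on $G$. The length depends on the noise only through its twirl. We can now prove the basic estimate.

\begin{theorem}\label{chain}
If there is a chain of length $\delta$, then
\[
\|\L-\id\|_\diamond\leq96\,K\delta^2.
\]
\end{theorem}

\begin{proof}
Put $h_l=\max(2M_l-1,0)$. Then $h_0$ is constant, $h_L=1_\E$, and $h_l\neq0$ exactly where $M_l>\frac12$. Let
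\[
\Delta_l=h_l-h_{l-1},\qquad d_0=1-h_0,\qquad d_l=\|\Delta_l\|_2,\qquad d=\sum_{l=0}^Ld_l.
\]
The function $t\mapsto\max(2t-1,0)$ has Lipschitz constant $2$ and fixes $1$, so $d\leq2\delta$.

We first estimate the individual steps. Fix $l\geq1$. Both $h_{l-1}$ and $h_l$ depend only on $e_{A_l}$. For $x\in G_{A_l}$ we have $M_l(x)=M_{\nu_l}(x)$, and the invariance of $\nu_{l-1}$ gives
\begin{equation}\label{invariance}
M_{l-1}(x)=M_{\nu_{l-1}}(x_{A_{l-1}})=M_{\nu_{l-1}}(x).
\end{equation}
So the measure $\nu=\frac12(\nu_{l-1}+\nu_l)$ satisfies $M_\nu(x)>\frac14$ whenever $x\in G_{A_l}$ and $\Delta_l(x)\neq0$. Part (1) of Proposition \ref{completion} now shows that
\begin{equation}\label{step}
\|V[f]\|\leq2\sqrt K\,d_l
\end{equation}
for every real function $f$ of $e_{A_l}$ with $|f|\leq|\Delta_l|$. Since $\|V[1-h_0]\|=d_0$, it follows that
\begin{equation}\label{partial}
\|V[1-h_l]\|\leq2\sqrt K\,(d_0+\cdots+d_l)\qquad(0\leq l\leq L).
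\end{equation}

This estimate alone would bound the diamond distance by a multiple of $\sqrt K\,\delta$. To obtain the square, we show next that $V[1_\E]^*V[1]$ lies within $4Kd^2$ of a scalar operator. Let $g_l=\min(h_{l-1},h_l)$. Then
\[
V[1_\E]^*V[1]=h_0I+\sum_{l=1}^LV[\Delta_l]^*V[g_l]+\sum_{l=1}^LV[\Delta_l]^*V[1-g_l].
\]
Split $\Delta_l$ into its positive and negative parts. The positive part is supported where $M_l>\frac12$, the negative part is supported where $M_{l-1}>\frac12$, and $g_l$ is supported where both inequalities hold. In view of (\ref{invariance}), part (2) of Proposition \ref{completion} applies to the first with $\nu_l$ and to the second with $\nu_{l-1}$. Thus each $V[\Delta_l]^*V[g_l]$ is scalar. As for the last sum, we have $1-g_l=(1-h_{l-1})+(h_{l-1}-g_l)$ and $|h_{l-1}-g_l|\leq|\Delta_l|$. Hence $\|V[1-g_l]\|\leq2\sqrt K\,d$, by (\ref{step}) and (\ref{partial}). The last sum therefore has norm at most $\sum_l(2\sqrt K\,d_l)(2\sqrt K\,d)\leq4Kd^2$, as claimed.

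Finally, we apply the recovery, letting $R$ act on the factor $\H$ of $\H\otimes\K$. Put
\[
W=RV[1_\E],\qquad B=RV[1-1_\E].
\]
By Definition \ref{degeneracy}, $W\psi=\psi\otimes w$ with $w=\sum_{e\in\E\cap G}r_e\otimes v_e$. By (\ref{partial}), $\|B\|^2\leq4Kd^2$. Since $R$ is an isometry,
\[
W^*B=V[1_\E]^*V[1]-\|w\|^2I=\lambda I+T
\]
for some scalar $\lambda$ and some operator $T$ with $\|T\|\leq4Kd^2$. Writing $\tau=\|w\|^2+2\operatorname{Re}\lambda$, we find that
\begin{align*}
\L(\sigma)&=\Tr_{\F\otimes\K}\,(W+B)\sigma(W+B)^*\\
&=\tau\sigma+T\sigma+\sigma T^*+\Tr_{\F\otimes\K}B\sigma B^*.
\end{align*}
Because $W+B$ is an isometry, $\tau I+T+T^*+B^*B=I$, and so $|\tau-1|\leq2\|T\|+\|B\|^2$. The last three terms in the formula for $\L$ define maps of diamond norm at most $\|T\|$, $\|T\|$ and $\|B\|^2$. Consequently
\[
\|\L-\id\|_\diamond\leq4\|T\|+2\|B\|^2\leq24Kd^2\leq96K\delta^2.\qedhere
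\]
\end{proof}

\section{Chains and the threshold problem}\label{sec-threshold}

We now construct short chains. The simplest construction cuts the qubits at random into $m$ groups and randomizes one group at a time. A random division into sets that could each be erased was used by Pastawski and Yoshida \cite{PY} to constrain transversal gates. Here its effect is to add a small amount of Pauli noise to the twirl.

\begin{theorem}\label{slack}
Let $m$ be a positive integer, and let $q$ be the product of the distributions $q_i=(1-\frac1m)p_i+\frac1mu_i$. Then
\[
\|\L-\id\|_\diamond\leq96\,(2m+1)^2\,K\,\max\{\eps(p),\eps(q)\}.
\]
\end{theorem}

\begin{remark}
The constant involves neither the number of physical qubits nor the number of encoded ones. The code need not be a stabilizer code, and the recovery makes no use of any knowledge of the noise.
\end{remark}

\begin{proof}
Let $t_1,\dots,t_n$ be independent and uniformly distributed in $\{1,\dots,m\}$. For $0\leq l\leq m$, put $A_l=\{i:t_i\leq l\}$. Let $\nu_l$ be the product measure whose $i$th factor is the point mass at $I$ if $t_i\leq l$, is $u_i$ if $t_i=l+1$, and is $p_i$ if $t_i>l+1$. These data form a chain for every value of $t$.

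Suppose that $l<m$. Then $\int(1-M_l)\,dp$ is the failure probability when the qubits with $t_i=l+1$ have distribution $u_i$ and all the others have distribution $p_i$. Its expectation over $t$ is $\eps(q)$. Since $0\leq M_l\leq1$, we conclude that $\Ex\|1-M_l\|_2\leq\sqrt{\eps(q)}$. Also $\|1-M_m\|_2=\sqrt{\eps(p)}$. By the triangle inequality,
\[
\Ex\,\delta\leq2\sum_{l=0}^{m-1}\Ex\|1-M_l\|_2+\|1-M_m\|_2\leq2m\sqrt{\eps(q)}+\sqrt{\eps(p)}.
\]
Some value of $t$ gives a chain no longer than this, and Theorem \ref{chain} completes the proof.
\end{proof}

Call $\E$ {\em decreasing} if it is closed under replacing any coordinate by $I$. For such sets a single Pauli channel controls all the noise below it.

\begin{cor}\label{threshold}
Suppose that $\E$ is decreasing, and let $\bar p$ be a probability distribution on a nontrivial subgroup $G_0$ of $P$. Assume that every $p_i$ is carried by $G_0$ and that
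\[
p_i(a)\leq\bar p(a)-\frac1{2m}\qquad\text{for }a\in G_0,\ a\neq I.
\]
Then $\|\L-\id\|_\diamond\leq96\,(2m+1)^2K\,\eps(\bar p^{\,\otimes n})$.
\end{cor}

\begin{proof}
Take $G_i=G_0$. For $a\neq I$, both $p_i(a)$ and $q_i(a)$ are at most $\bar p(a)$. An error with distribution $p$ or $q$ can therefore be obtained from one with distribution $\bar p^{\,\otimes n}$ by replacing some coordinates by $I$ at random. As $\E$ is decreasing, $\eps(p)$ and $\eps(q)$ are at most $\eps(\bar p^{\,\otimes n})$.
\end{proof}

Suppose, then, that a family of decoders identifies depolarizing errors of rate $\bar r$ with probability tending to $1$, on decreasing sets of errors, and let $r<\bar r$. The corollary says that the same decoders correct, uniformly, all independent noise whose twirls are at most as strong as depolarizing noise of rate $r$. Likewise, decoders that identify phase flips of rate $\bar r$ correct all rotations $e^{-i\theta_iZ}$ with $\sin^2\theta_i\leq r$. In both cases the logical error decays at least as fast as the Pauli failure probability, up to a constant factor.

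\begin{example}
Let $C$ be a binary linear code of length $n$ that contains its dual, and form the corresponding Calderbank--Shor--Steane code \cite{CS}, \cite{St}. Give the $i$th coordinate the weight $1+2^{-i}$, and let $\Lambda$ consist of the lightest word in each coset of $C$. These words have minimal Hamming weight in their cosets. The set $\Lambda$ is decreasing. Indeed, if the support of $a'$ lies in that of $a$, and if adding a codeword makes $a'$ lighter, then adding the same codeword makes $a$ lighter.

Decoding bit flips and phase flips separately corrects the nondegenerate set $\E=\{X^aZ^b:a,b\in\Lambda\}$. Let $\bar r<\frac12$, and suppose that
\[
p_i(X)+p_i(Y)\leq\bar r-\frac1{2m},\qquad p_i(Z)+p_i(Y)\leq\bar r-\frac1{2m}
\]
for all $i$. Take $G_i=P$. Under either $p$ or $q$, the coordinates of $a$ are independent and equal $1$ with probability at most $\bar r$, and the same is true of $b$. Theorem \ref{slack} gives
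\[
\|\L-\id\|_\diamond\leq192\,(2m+1)^2\,\eps_C(\bar r),
\]
where $\eps_C(\bar r)$ is the block error probability of maximum likelihood decoding for $C$ on the binary symmetric channel with parameter $\bar r$.

For instance, Abbe and Sandon \cite{AS} proved that $\eps_C(\bar r)\to0$ along Reed--Muller codes whose rates stay a fixed amount below $1-H(\bar r)$, where $H$ is the binary entropy. Quantum Reed--Muller codes of any rate below $1-2H(\bar r)$, with this one decoder, therefore correct all such noise at once.
\end{example}

\begin{example}\label{distance}
Suppose that the code has distance at least $2t+1$, and let $\E$ consist of the errors of weight at most $t$. If the code is pure then $K=1$. For a stabilizer code, $K$ is at most the number of stabilizers of weight at most $2t$. Assume that $1-p_i(I)\leq t/n-\gamma$ for all $i$, where $\gamma>0$, and take $m=\lceil2/\gamma\rceil$. Then $1-q_i(I)\leq t/n-\gamma/2$, and Hoeffding's inequality bounds both failure probabilities by $e^{-\gamma^2n/2}$. Hence
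\[
\|\L-\id\|_\diamond\leq5000\,\gamma^{-2}K\,e^{-\gamma^2n/2}.
\]
A pure code thus tolerates infidelity up to $t/n$ on every qubit. Adding amplitudes in absolute value would give only infidelity of order $(t/n)^2$.

A bound with no degeneracy factor was stated for all stabilizer codes in \cite{Mat}. The derivation there adds the squared norms of vectors that need not be orthogonal, and Example \ref{shor} below shows that the bound fails for degenerate codes.
\end{example}

\section{Chains and the coherence of the logical channel}\label{sec-coherence}

A coherent channel of infidelity $\eps$ can lie at diamond distance of order $\sqrt\eps$ from the identity, and its effect can then accumulate quadratically when it is repeated. Iverson and Preskill \cite{IP} studied whether error correction suppresses this behavior. They showed that it does for the repetition code, and for the toric code when the angle of rotation decreases inversely with the distance, and they emphasized the case of a fixed angle as the one of physical interest. In this section we fix the noise and bound the diamond distance linearly in the failure probability of its own twirl.

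Theorem \ref{slack} does not quite do this, since $\eps(q)$ can be exponentially larger than $\eps(p)$. To avoid adding noise, we use the randomness already present in $p$, and randomize at each step a fixed fraction of the qubits that remain. The chain then has about $\log n$ steps. Its increments are estimated by means of the usual orthogonal expansion on a product space (see \cite{OD}).

\begin{theorem}\label{log}
Let $0<\eta\leq\frac12$, and assume that $p_i(a)\geq\eta$ for all $i$ and all $a\in G_i$. Then
\[
\|\L-\id\|_\diamond\leq1440\,\eta^{-2}(1+\log n)\,K\,\eps(p).
\]
\end{theorem}

\begin{proof}
Write $\eps=\eps(p)$ and $\rho=1-\eta$. The hypothesis implies that $p_i\geq2\eta u_i$. In particular $p_i=\eta u_i+\rho p_i'$ for a probability distribution $p_i'$ on $G_i$.

Let $t_1,\dots,t_n$ be independent, with $\mathbb P(t_i=l)=\eta\rho^l$ for $l\geq0$. Put $A_l=\{i:t_i<l\}$. Let $\nu_l$ be the product measure whose $i$th factor is the point mass at $I$ if $t_i<l$, is $u_i$ if $t_i=l$, and is $p_i'$ if $t_i>l$. With $L=1+\max t_i$ these data form a chain, and $M_l=1_\E$ for all $l\geq L$. Below, $\Ex$ denotes expectation over $t$ and over an independent error $e$ with distribution $p$. Since $\eta u_i+\rho p_i'=p_i$, we have
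\begin{equation}\label{start}
\Ex(1-M_0)^2\leq\Ex(1-M_0)=\eps.
\end{equation}

Choose a real orthonormal basis $g_{i,0}=1,g_{i,1},\dots$ of $L^2(G_i,p_i)$ in such a way that $u_i/p_i-1$ is a multiple of $g_{i,1}$. (If $G_i$ is trivial, the basis consists of $g_{i,0}$ alone.) The numbers $\beta_{i,j}=\int g_{i,j}\,du_i$ then vanish for $j\geq2$, and
\[
\beta_{i,1}^2=\int\frac{u_i}{p_i}\,du_i-1\leq\frac1{2\eta}-1.
\]
Expand $1_\E(e)=\sum_\alpha c_\alpha\prod_ig_{i,\alpha_i}(e_i)$ on $G$, so that $\sum_{\alpha\neq0}c_\alpha^2=\eps(1-\eps)\leq\eps$. Then
\[
M_l=\sum_\alpha c_\alpha\prod_iY^l_{i,\alpha_i},
\]
where $Y^l_{i,0}=1$ and, for $j\geq1$,
\[
Y^l_{i,j}=\begin{cases}g_{i,j}(e_i)&\text{if }t_i<l,\\ \beta_{i,j}&\text{if }t_i=l,\\ -\eta\beta_{i,j}/\rho&\text{if }t_i>l.\end{cases}
\]
Variables with different values of $i$ are independent. For $j\geq1$, the variable $Y^l_{i,j}$ has mean zero on each of the events $t_i<l$ and $t_i\geq l$. Considering the three cases for $t_i$, we obtain, for $j,j'\geq1$,
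\begin{align*}
\Ex\,Y^l_{i,j}Y^l_{i,j'}&=(1-\rho^l)\delta_{j,j'}+\eta\rho^{l-1}\beta_{i,j}\beta_{i,j'},\\
\Ex\,Y^l_{i,j}Y^{l+1}_{i,j'}&=(1-\rho^l)\delta_{j,j'}.
\end{align*}
Both expressions vanish when $j\neq j'$, so the terms of $M_{l+1}-M_l$ that belong to different multi-indices $\alpha$ are orthogonal. Moreover,
\[
\Ex(Y^l_{i,j})^2\leq1-\rho^l+\rho^{l-1}\big(\tfrac12-\eta\big)=1-\tfrac12\rho^{l-1},
\]
and hence both $\Ex(Y^l_{i,j})^2$ and $\Ex(Y^{l+1}_{i,j})^2$ are at most $1-\frac12\rho^l$. Writing $|\alpha|$ for the number of nonzero entries of $\alpha$, we conclude that
\[
\Ex(M_{l+1}-M_l)^2\leq2\sum_{\alpha\neq0}c_\alpha^2\,\varphi_l(|\alpha|),\qquad
\varphi_l(k)=\big(1-\tfrac12\rho^l\big)^k-(1-\rho^l)^k.
\]

We need two facts about $\varphi_l$. First, $\varphi_l(k)\leq\frac12k\rho^l$, so that
\begin{equation}\label{late}
\Ex(M_{l+1}-M_l)^2\leq n\rho^l\eps.
\end{equation}
Second, let $b=\lceil(\log2)/\eta\rceil\leq1.2/\eta$. Then $\rho^b\leq\frac12$, so $\varphi_l(k)\leq(1-\rho^{l+b})^k-(1-\rho^l)^k$. The sum of these differences over $l$ telescopes and is at most $b$. Therefore
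\begin{equation}\label{total}
\sum_{l\geq0}\Ex(M_{l+1}-M_l)^2\leq\frac{2.4\,\eps}\eta.
\end{equation}

Now let $N=\lceil(\log n)/\eta\rceil$, so that $n\rho^N\leq1$ and $N\leq(\log n+\frac12)/\eta$. We estimate the initial term of the length by (\ref{start}), the steps with $l<N$ by (\ref{total}) and the Cauchy--Schwarz inequality, and the remaining steps by (\ref{late}). This gives
\begin{align*}
\Ex\,\delta&\leq\sqrt\eps+\sqrt{\frac{2.4\,N\eps}\eta}+\frac{\sqrt\eps}{1-\sqrt\rho}\\
&\leq\frac{\sqrt\eps}\eta\Big(2.5+\sqrt{2.4\,(\log n+\tfrac12)}\Big)\\
&\leq\frac{\sqrt\eps}\eta\sqrt{15\,(1+\log n)}.
\end{align*}
Some value of $t$ gives a chain no longer than this, and the result follows from Theorem \ref{chain}.
\end{proof}

\begin{remark}
The proofs use only the group structure of the errors at each site. Theorems \ref{chain}, \ref{slack} and \ref{log} therefore hold as stated for qudits, and for noise that is arbitrary within disjoint blocks of qubits, each block being treated as one site. We do not know whether the factor $1+\log n$ in Theorem \ref{log} can be removed.
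\end{remark}

Our last examples show that the degeneracy has to appear in these theorems, and to the first power. They rest on the well-known fact that rotations add up within a block of Shor's code (see, for example, \cite{HLRC}).

\begin{example}\label{shor}
Take $b=2t+1$ blocks of $k\geq2$ qubits each, with the two code words
\[
2^{-b/2}\big(|0\cdots0\rangle\pm|1\cdots1\rangle\big)^{\otimes b}.
\]
Apply $e^{-i\theta Z}$ to every qubit, where $\theta=\pi/(2k)$. Up to a phase, this interchanges the two code words. So $\|\L-\id\|_\diamond=2$ for every recovery that corrects the trivial error.

Let $G_i=\{I,Z\}$, and let $\E$ consist of the $Z$ errors of weight at most $t$, all of which are corrected by a majority vote among the blocks. Here $\eta=\sin^2\theta\leq\pi^2/(4k^2)$, and for $t\geq1$,
\[
\eps(p)\leq\binom{kb}{t+1}\eta^{t+1}\leq\Big(\frac{14}k\Big)^{t+1},\qquad K\leq|\E|\leq(9k)^t.
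\]
If $a<1$ and $k$ is fixed and large, then $K^a\eps(p)$ tends to zero exponentially as $t\to\infty$. Thus $K$ cannot be replaced by any smaller power of $K$ in Theorem \ref{log}, whatever the dependence of the constant on $\eta$. The case $t=0$, $\E=\{I\}$, in which $K=1$ and $\eps(p)\leq\pi^2/(4k)$, shows that the constant must grow as $\eta\to0$.

When $k=b$, the code has distance $2t+1$ and $n\eta\leq\pi^2/4$. The sum $\sum_{j>t}\binom nj\eta^j$, which is the bound on the infidelity stated in \cite{Mat}, then tends to zero, although the fidelity of each code word is $0$.
\end{example}

\begin{example}\label{nothreshold}
In the same code, let $k$ be odd and $b=2^k+1$. Consider independent Pauli noise in which bit flips and phase flips each have probability at most $\frac1{20}$. The probability that a majority vote on bit flips fails in some block is at most $b\,(0.44)^k$. Each block has its sign reversed with probability at most $\frac12(1-0.9^k)$, so by Hoeffding's inequality the vote among the blocks fails with probability at most $\exp(-\frac12b\,(0.81)^k)$. Both bounds tend to zero as $k\to\infty$, and the family has a positive threshold for Pauli noise. Yet the rotation through $\pi/(2k)$, an angle that tends to zero, is never corrected. For degenerate codes in general, then, not even the square of the Pauli threshold is safe.
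\end{example}

We close by comparing these results with the earlier ones. For ideal error correction, the question of \cite{HDF} has two answers. By Theorem \ref{slack} and Corollary \ref{threshold}, the threshold at which a decoder identifies Pauli errors exactly does not need to be squared, or lowered at all. By Example \ref{nothreshold}, a threshold that is reached by exploiting degeneracy need not carry over to coherent noise in any form. Between these extremes, a Pauli threshold survives wherever the failure probability is small compared with $1/K$.

Theorems \ref{slack} and \ref{log} apply to every code, with constants that are respectively independent of the length and logarithmic in it, where the general bound of \cite{HDF} has a constant exponential in the length. They say nothing useful about surface codes, for which $K$ is much larger than $1/\eps(p)$ at a fixed noise rate. The existence of a threshold for those codes is proved in \cite{HZXWL} and \cite{TK}, where the sparsity of the stabilizers is essential. Our results need no sparsity, and when they apply they locate the threshold at its Pauli value.

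\end{document}
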